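\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ft}{{\mathfrak{t}}}
\newcommand{\fv}{{\mathfrak{v}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\Hb}{{\overline{H}}}
\newcommand{\Bt}{{\widetilde{B}}}
\newcommand{\Gt}{{\widetilde{\Gamma}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Leray--Hirsch Theorems for GKM Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

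\begin{abstract}
The Leray--Hirsch theorem of Guillemin, Sabatini and Zara describes the
cohomology of a fiber bundle of GKM graphs, provided that some global
classes restrict to a basis on every fiber. We prove that such classes
exist for every GKM fibration whose total graph comes from a Hamiltonian
GKM manifold. We then compute the cohomology ring of an arbitrary GKM fiber
bundle, whether or not these classes exist, and show how far their
existence is governed by holonomy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $T$ be a torus with Lie algebra $\ft$, let $S$ be the symmetric algebra
of $\ft^*$, and let $M$ be a GKM manifold for $T$. The fixed points and the
invariant two-spheres of $M$ form a graph $\Gamma$ whose edges are labeled
by weights, and by \cite{GKM} the ring $H_T^*(M;\RR)$ is isomorphic to an
$S$-algebra $H(\Gamma)$ defined in terms of this graph alone. The same
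definition applies to the abstract GKM graphs of \cite{GZ}. For these there
are two analogues $\pi\colon\Gamma\to B$ of an equivariant fiber bundle:
\emph{GKM fibrations}, in which edges of $B$ lift uniquely, and the more
special \emph{GKM fiber bundles}, in which the lifts also identify the
fibers as GKM graphs.

We will say that $\pi$ has the \emph{Leray--Hirsch property} if $H(\Gamma)$
is a free $H(B)$-module. Guillemin, Sabatini and Zara proved in
\cite[Theorem 3.5]{GSZ1} that a GKM fiber bundle has this property if there
are classes on $\Gamma$ whose restrictions to every fiber form a basis of
the cohomology of that fiber. Such classes have been constructed for
fibrations of flag manifolds in \cite{GSZ1} (see Sato \cite{Sa} for integer
coefficients), and for projectivizations of leg bundles by Kuroki and
Solomadin \cite{KS}. For balanced bundles of manifolds over a simply
connected base they are obtained in \cite{GSZ2} by averaging over the
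holonomy group. They need not exist: Goertsches, Konstantis, Wardenski and
Zoller \cite{GKWZ} showed this for bundles over a polygon whose fiber is
the graph of a complete flag manifold, twisted by an outer automorphism.
They also showed that a bundle of manifolds may give a GKM fibration that
is not a GKM fiber bundle.

Our purpose is to remove the hypothesis on global classes. The first result
(Theorem~\ref{thm:ham}) is that \emph{if $\Gamma$ is the graph of a compact
Hamiltonian GKM manifold, then every GKM fibration $\Gamma\to B$ has the
Leray--Hirsch property}, with an explicit basis. Neither the base, the
fibers, nor the map is assumed to come from geometry, and $\pi$ need not be
a fiber bundle. This rests on a sharp form of the theorem of \cite{GSZ1},
valid for all GKM fibrations (Theorem~\ref{thm:one}): it is sufficient, and
also necessary, that some homogeneous classes restrict to a basis on
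\emph{one} fiber. Both results hold over $\RR$, and over $\ZZ$ when the
weights at each vertex are pairwise relatively prime.

The second result (Theorem~\ref{thm:ring}) computes the real cohomology
ring of \emph{every} GKM fiber bundle. Let $F$ be the fiber, $K$ the
holonomy group, and $\Bt\to B$ the corresponding covering. Let $R$ be the
polynomial ring generated by the weights of $F$, and $H_F$ the ring of
$R$-valued classes on $F$. If $H(F)$ is free over $S$, then
\begin{equation}\label{eq:main}
H(\Gamma)\simeq\bigl(H(\Bt)\otimes_R H_F\bigr)^K ,
\end{equation}
and in general $H(\Gamma)$ is the double dual of the right hand side. A GKM
fiber bundle has the Leray--Hirsch property if and only if $H(F)$ is free
and $K$ acts trivially on the ordinary cohomology of $F$
(Theorem~\ref{thm:hol}). In that case \eqref{eq:main} reduces to the
formula proved in \cite{GSZ2} for balanced bundles of manifolds.

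One would like this holonomy criterion to hold over $\ZZ$, and for all GKM
fibrations. Both extensions are false
(Example~\ref{ex:integer} and Theorem~\ref{thm:counter}), and we prove each
of them under an additional condition (Theorems~\ref{thm:integer}
and~\ref{thm:der}). For fibrations the condition is that the ordinary
cohomology of a fiber has no derivations of negative degree, which is
familiar from the work of Blanchard \cite{Bl} and Meier \cite{Me} on the
Serre spectral sequence.

In Section~\ref{sec:fib} we give an example and recall the definitions.
Section~\ref{sec:coh} contains the one-fiber criterion and its application
to Hamiltonian manifolds. Section~\ref{sec:bundles} treats fiber bundles,
and Section~\ref{sec:hol} treats the holonomy of general fibrations.

\section{GKM Fibrations}\label{sec:fib}

\subsection{Motivating Example}\label{ssec:example}

Let $a,b$ be a basis of $\ft^*=\RR^2$. Let $B$ be the square with vertices
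$p_i$, $i\in\ZZ/4$, whose edges $(p_i,p_{i+1})$ have weights $a,b,-a,-b$
for $i=0,1,2,3$. This is the graph of $\CC P^1\times\CC P^1$. Define
$\beta_i$, $i\in\ZZ/8$, by
$$\beta_6=\beta_7=\beta_0=a+b,\quad \beta_1=2a+b,\quad
\beta_2=\beta_3=\beta_4=2a+3b,\quad \beta_5=a+3b .$$
Then $\beta_{i+1}-\beta_i$ is a multiple of the weight of $(p_i,p_{i+1})$.
The vertices of $\Gamma$ are the triples
$(i,\epsilon_1,\epsilon_2)\in\ZZ/8\times\{0,1\}^2$, with
$(i,\epsilon_1,\epsilon_2)$ and $(i+4,\epsilon_2,\epsilon_1)$ identified.
Increasing $i$ by one gives an edge with the weight of $(p_i,p_{i+1})$.
Changing $\epsilon_1$ or $\epsilon_2$ from $0$ to $1$ gives an edge with
weight $\beta_i$ or $\beta_{i+4}$, respectively.

The projection to $B$ is a GKM fiber bundle whose fiber is again a square,
and going once around $B$ exchanges the two factors of the fiber. The Betti
numbers of a product of two squares are $1,4,6,4,1$. We will see in
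Example~\ref{ex:square} that those of $\Gamma$ are $1,3,8,3,1$.

\subsection{GKM Graphs and Their Cohomology}

We use the definitions of \cite{GSZ1}. Graphs are finite and simple, and
$E_v$ is the set of oriented edges starting at $v$. A \emph{GKM graph} is a
regular graph $G$, with vertex set $V_G$, together with a nonzero weight
$\alpha_e=\alpha(v,w)\in\ft^*$ for each oriented edge $e=(v,w)$. One
requires that $\alpha(w,v)=-\alpha(v,w)$, that the weights at each vertex
be pairwise linearly independent, and that there exist a \emph{connection}.
This is a family of bijections $\nabla_{(v,w)}\colon E_v\to E_w$ such that
$\nabla_{(v,w)}(v,w)=(w,v)$, $\nabla_{(w,v)}=\nabla_{(v,w)}^{-1}$, and
$\alpha_{\nabla_e e'}-\alpha_{e'}\in\RR\alpha_e$.

Unless we say otherwise, the coefficient ring is $\kk=\RR$ and
$S=\Sym(\ft^*)$. When the weights lie in a lattice $\Lambda\subset\ft^*$ we
also allow $\kk=\ZZ$ or $\FF_\ell$, with $S=\Sym(\Lambda)\otimes\kk$,
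always under the following assumption.
\begin{enumerate}
\item[(C)] The weights at each vertex are nonzero and pairwise relatively
prime in $S$.
\end{enumerate}
This is automatic over $\RR$, and it holds over $\ZZ$ if the weights are
primitive.

A \emph{class} on $G$ is a map $f\colon V_G\to S$ with
$f(v)\equiv f(w)\pmod{\alpha(v,w)}$ for all edges. The classes form an
$S$-algebra $H(G)=H(G;\kk)$. We grade it by polynomial degree, which is
half the topological degree. The \emph{ordinary cohomology} of $G$ is
$\Hb(G)=H(G)/S_+H(G)$, where $S_+$ is the ideal of elements without
constant term. By the graded Nakayama lemma, homogeneous classes generate
$H(G)$ if and only if their images span $\Hb(G)$. If $H(G)$ is free over
$S$, then its rank is $|V_G|$, and homogeneous classes form a basis if and
only if their images form a $\kk$-basis of $\Hb(G)$. Over $\RR$ we put
$$P_G(t)=(1-t)^{\dim\ft}\sum_k\dim H^k(G)\,t^k ,$$
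which equals $\sum_k\dim\Hb^k(G)\,t^k$ when $H(G)$ is free.

\subsection{Fibrations and Fiber Bundles}

Let $\Gamma$ and $B$ be GKM graphs, with $B$ connected, and let $\pi$ be a
map of their vertex sets that either collapses an edge (a \emph{vertical}
edge) or sends it to an edge (a \emph{horizontal} edge). Then $\pi$ is a
\emph{GKM fibration} if
\begin{enumerate}
\item for each vertex $v$ of $\Gamma$, the horizontal edges at $v$ are
mapped bijectively onto $E_{\pi(v)}$, preserving weights;
\item some connection on $\Gamma$ preserves the sets of vertical and of
horizontal edges and, on horizontal edges, lifts a connection on $B$.
\end{enumerate}
The \emph{fiber} $\Gamma_p$ is the induced subgraph on $V_p=\pi^{-1}(p)$;
it is a GKM graph. The lifts of an edge $e=(p,q)$ define a bijection
$\Phi_e\colon V_p\to V_q$. All fibers therefore have the same number $m$ of
vertices. They also have the same valence, and hence the same number of
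edges.

Let $\fv_p^*\subset\ft^*$ be the span of the weights of $\Gamma_p$. An
\emph{isomorphism} $\Gamma_p\to\Gamma_q$ is a pair $(\varphi,\psi)$, where
$\varphi$ is an isomorphism of graphs and $\psi\colon\fv_p^*\to\fv_q^*$ is
a linear isomorphism with
$\alpha(\varphi(v),\varphi(w))=\psi(\alpha(v,w))$ for all edges. Note that
$\varphi$ determines $\psi$. The fibration is a \emph{GKM fiber bundle} if
each $\Phi_e$ is part of an isomorphism $\Upsilon_e=(\Phi_e,\Psi_e)$ and
moves vertical edges as the connection does. In that case
\begin{equation}\label{eq:psi}
\Psi_e(x)\equiv x\pmod{\alpha_e}\qquad\text{for all }x\in\Sym(\fv_p^*).
\end{equation}

\section{Cohomology of GKM Fibrations}\label{sec:coh}

\subsection{Determinants of Classes}

Let $G$ be a GKM graph with $m$ vertices. Let $\Delta_G$ be the product of
its weights, one for each unoriented edge; it is defined up to sign.

For a prime element $\varpi$ of $S$, a \emph{$\varpi$-edge} is an edge
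whose weight is divisible by $\varpi$. By (C), distinct unoriented
$\varpi$-edges have no vertex in common. Since localization is exact,
$H(G)_{(\varpi)}$ consists of the maps $V_G\to S_{(\varpi)}$ that satisfy
the congruences along the $\varpi$-edges. Writing $\delta_v$ for the
indicator function of $v$, we get a \emph{standard basis} of this module by
taking $\delta_v+\delta_w$ and $\alpha(v,w)\delta_w$ for each $\varpi$-edge
$\{v,w\}$, and $\delta_v$ for each remaining vertex. The module $H(G)$ is
the intersection of these localizations, so it is reflexive.

The following criterion is of a kind known for generalized splines; compare
\cite[Theorem 4.9]{CR}, where all the labels are relatively prime.

\begin{lemma}\label{lem:det}
If $f_1,\dots,f_m\in H(G)$, then $\det(f_i(v))=u\Delta_G$ with $u\in S$,
and the following are equivalent:
\begin{enumerate}
\item[(a)] the $f_i$ form a basis of $H(G)$;
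\item[(b)] they form a basis of $H(G)_{(\varpi)}$ for every $\varpi$;
\item[(c)] $u$ is a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
The determinant of the standard basis is $\Delta_G$ times a unit of
$S_{(\varpi)}$. Expanding the $f_i$ in that basis, we see that $u$ lies in
every $S_{(\varpi)}$, hence in $S$, and that (b) is equivalent to (c).
Clearly (a) implies (b). Assume (c). By Cramer's rule any class is a unique
combination of the $f_i$ over the field of fractions, and each coefficient
is a determinant of classes divided by $u\Delta_G$. By the first assertion
it lies in $S$.
\end{proof}

\subsection{The Leray--Hirsch Property}

Let $\pi\colon\Gamma\to B$ be a GKM fibration.

\begin{lemma}\label{lem:local}
Let $q$ be a vertex of $B$.
\begin{enumerate}
\item[(a)] If $e$ is an edge at $q$, $\eta\colon V_q\to S$ is a map, and
$\alpha_e\eta\in H(\Gamma_q)$, then $\eta\in H(\Gamma_q)$.
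\item[(b)] The restriction
$H(\Gamma)_{(\varpi)}\to H(\Gamma_q)_{(\varpi)}$ is onto for every
$\varpi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edge $e$ has a lift at every vertex of $\Gamma_q$. By (C), $\alpha_e$
is therefore prime to every weight of $\Gamma_q$, and (a) follows. For (b),
let $f\in H(\Gamma_q)_{(\varpi)}$. Put $f(w)=f(v)$ if $w\notin V_q$ is
joined to $v\in V_q$ by a $\varpi$-edge, and $f(w)=0$ at all other vertices
outside $V_q$. As the $\varpi$-edges are disjoint, this defines an element
of $H(\Gamma)_{(\varpi)}$.
\end{proof}

The next lemma is the argument of \cite[Theorem 3.5]{GSZ1}, carried out in
a single degree.

\begin{lemma}\label{lem:spread}
Let $c_1,\dots,c_s$ be homogeneous classes on $\Gamma$ whose restrictions
to each fiber are independent over $S$ and generate its cohomology in
degrees less than $k$. Then $L=\sum_iH(B)c_i$ is free on the $c_i$. A class
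$c\in H^k(\Gamma)$ lies in $L$ as soon as its restriction to one fiber is
an $S$-linear combination of the $c_i$.
\end{lemma}

\begin{proof}
Independence over $H(B)$ is checked fiber by fiber. Suppose that
$c=\sum\beta_i(p)c_i$ on $\Gamma_p$, with $\beta_i(p)\in S$, and let
$e=(p,q)$ be an edge. The class $c-\sum\beta_i(p)c_i$ vanishes on
$\Gamma_p$, so its values on $\Gamma_q$ are multiples of $\alpha_e$. By
Lemma~\ref{lem:local}(a) it restricts to $\alpha_e\eta$ with
$\eta\in H^{k-1}(\Gamma_q)$. Expanding $\eta$ in the $c_i$, we obtain
$c=\sum\beta_i(q)c_i$ on $\Gamma_q$, with
$\beta_i(q)\equiv\beta_i(p)\pmod{\alpha_e}$. Since $B$ is connected, $c$
has such an expansion on every fiber. The expansions are unique, so the
congruences hold along every edge and $\beta_i\in H(B)$.
\end{proof}

Suppose that every fiber has free cohomology. A \emph{$k$-frame} is a
family of homogeneous classes $c_i$ on $\Gamma$ whose images form a basis
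of $\bigoplus_{j<k}\Hb^j(\Gamma_q)$ for every $q$. A $k$-frame satisfies
the hypothesis of Lemma~\ref{lem:spread}, and a class of degree $k$ on
$\Gamma_q$ is a combination of the $c_i$ exactly when it vanishes in
$\Hb^k(\Gamma_q)$. Hence for every $q$ the sequence
\begin{equation}\label{eq:frame}
0\longrightarrow L^k\longrightarrow H^k(\Gamma)
\stackrel{r_q}{\longrightarrow}\Hb^k(\Gamma_q)
\end{equation}
is exact. If all the maps $r_q$ are onto, then lifting a basis of
$H^k(\Gamma)/L^k$ extends the $k$-frame to a $(k+1)$-frame. The empty
family is a $0$-frame, and for large $k$ a $k$-frame restricts to a basis
on every fiber.

\begin{theorem}\label{thm:one}
Let $\pi\colon\Gamma\to B$ be a GKM fibration and let $\kk=\RR$ or $\ZZ$.
The following are equivalent.
\begin{enumerate}
\item $H(\Gamma)$ is a free $H(B)$-module.
\item For some $p$, $H(\Gamma_p)$ is free over $S$ and
$H(\Gamma)\to H(\Gamma_p)$ is onto.
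\item There are homogeneous classes on $\Gamma$ that restrict to a basis of
$H(\Gamma_p)$ for some $p$.
\item There are homogeneous classes on $\Gamma$ that restrict to a basis of
$H(\Gamma_q)$ for every $q$.
\end{enumerate}
Any classes as in (3) satisfy (4) and form a basis of $H(\Gamma)$ over
$H(B)$. If $\kk=\RR$, these conditions are also equivalent to
\begin{enumerate}
\item[(5)] For every $q$, $H(\Gamma_q)$ is free and
$P_\Gamma=P_B\,P_{\Gamma_q}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Comparing ranks over $S$ shows that a basis of
$H(\Gamma)$ over $H(B)$ has $m$ elements $c_1,\dots,c_m$. Their
restrictions to $\Gamma_p$ generate the image of $H(\Gamma)$ over $S$. By
Lemma~\ref{lem:local}(b) they generate each $H(\Gamma_p)_{(\varpi)}$, which
is free of rank $m$, and so they form a basis of it. By
Lemma~\ref{lem:det} they form a basis of $H(\Gamma_p)$.

(2)$\Rightarrow$(3). Lift a homogeneous basis of $H(\Gamma_p)$.

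(3)$\Rightarrow$(4). Let $c_1,\dots,c_m$ be the given classes. For each $q$
put $\Delta_q=\Delta_{\Gamma_q}$ and use Lemma~\ref{lem:det} to write
$$D_q=\det\bigl(c_i(v)\bigr)_{1\leqslant i\leqslant m,\ v\in V_q}
=u_q\Delta_q .$$
Since $u_p$ is a unit, $\sum\deg c_i$ is the number of edges of $\Gamma_p$.
All fibers have that number of edges, so every $u_q$ is a constant.

Let $e=(q,q')$ be an edge of $B$, and restrict all polynomials to the
hyperplane $\ker\alpha_e\subset\ft$. There $c_i(v)=c_i(\Phi_e(v))$, so
$D_q^2=D_{q'}^2$. Up to a sign that does not depend on $q$, $\Delta_q^2$ is
the product of the weights of all oriented edges of $\Gamma_q$. The
connection along the lifts of $e$ matches these edges with those of
$\Gamma_{q'}$ and preserves their weights on $\ker\alpha_e$. Hence
$\Delta_q^2=\Delta_{q'}^2$ on this hyperplane. No weight of $\Gamma_q$ is
proportional to $\alpha_e$, so $\Delta_q$ does not vanish identically
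there, and $u_q^2=u_{q'}^2$. Since $B$ is connected, $u_q=\pm u_p$ for all
$q$, and Lemma~\ref{lem:det} gives (4).

(4)$\Rightarrow$(1). Apply Lemma~\ref{lem:spread} in every degree. It shows
that the given classes form a basis over $H(B)$, and over $\RR$ this also
gives (5).

(5)$\Rightarrow$(4). The numbers $b_j=\dim\Hb^j(\Gamma_q)$ do not depend on
$q$. For a $k$-frame we have
$$\dim H^k(\Gamma)=\sum_{j\leqslant k}b_j\dim H^{k-j}(B),\qquad
\dim L^k=\sum_{j<k}b_j\dim H^{k-j}(B).$$
The difference is $b_k$, so every $r_q$ in \eqref{eq:frame} is onto. By
induction there are $k$-frames for all $k$.
\end{proof}

\subsection{Hamiltonian Manifolds}

\begin{definition}
A \emph{system of Thom classes} on a GKM graph $\Gamma$ consists of a
vector $\xi\in\ft$ on which no weight vanishes, a total order on the
vertices such that $v<w$ for every edge $(v,w)$ with $\alpha(v,w)(\xi)>0$,
and homogeneous classes $\tau_v$, one for each vertex, such that
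$$\tau_v(w)=0\ \text{ for }w<v,\qquad
\tau_v(v)=\prod_{e\in E_v,\ \alpha_e(\xi)<0}\alpha_e .$$
\end{definition}

The graph of a compact connected Hamiltonian GKM manifold $M$ has such a
system, with integer coefficients. Indeed, order the fixed points by the
$\xi$-component of the moment map, with the appropriate sign, breaking ties
arbitrarily. Morse theory for this function gives classes in $H_T^*(M;\ZZ)$
with the required restrictions to the fixed points (\cite{Ki}; see
\cite{GT} for the integral statement). Restricting to the invariant
two-spheres shows that these restrictions satisfy the congruences.

\begin{theorem}\label{thm:ham}
Let $\kk=\RR$ or $\ZZ$, and let $\Gamma$ have a system of Thom classes; for
instance, let $\Gamma$ be the graph of a compact Hamiltonian GKM manifold.
Let $\pi\colon\Gamma\to B$ be any GKM fibration, and let $\Gamma_p$ be the
fiber containing the least vertex. Then
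$$H(\Gamma)=\bigoplus_{v\in V_p}H(B)\,\tau_v$$
is free on the classes $\tau_v$, $v\in V_p$, and these restrict to a basis
of the cohomology of every fiber.
\end{theorem}

\begin{proof}
All weights at the least vertex are positive on $\xi$. The same is then
true of the weights of $B$ at $p$, and hence of the horizontal weights at
every $v\in V_p$. So for $v\in V_p$ only edges of $\Gamma_p$ contribute to
$\tau_v(v)$, and each edge of $\Gamma_p$ contributes at exactly one of its
ends. The matrix $(\tau_v(w))_{v,w\in V_p}$ is triangular, and its
determinant is therefore $\pm\Delta_{\Gamma_p}$. By Lemma~\ref{lem:det}
these classes restrict to a basis of $H(\Gamma_p)$, and
Theorem~\ref{thm:one} applies.
\end{proof}

\subsection{Integer Coefficients}

The next theorem transfers the real criteria of this paper to $\ZZ$.

\begin{theorem}\label{thm:integer}
Let $\pi\colon\Gamma\to B$ be a GKM fibration with weights in $\Lambda$.
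Suppose that the weights at each vertex of $\Gamma$ are nonzero and
pairwise independent modulo every prime, and that $H(B;\ZZ)$ and all
$H(\Gamma_q;\ZZ)$ are free over $\Sym(\Lambda)$. Then $\pi$ has the
Leray--Hirsch property over $\ZZ$ if and only if it has it over $\RR$.
\end{theorem}

\begin{proof}
Since $\RR$ is flat over $\ZZ$, we have $H(G;\RR)=H(G;\ZZ)\otimes\RR$ for
every $G$, which proves one implication. For the other, note that (C) holds
over $\ZZ$ and over every $\FF_\ell$. If $G$ is the base or a fiber, then
by Lemma~\ref{lem:det} a basis of $H(G;\ZZ)$ reduces to a basis of
$H(G;\FF_\ell)$. Thus $H(G;\FF_\ell)=H(G;\ZZ)\otimes\FF_\ell$ for these
graphs.

Let $(c_i)$ be a $k$-frame over $\ZZ$. It reduces to a $k$-frame over
$\FF_\ell$. We must show that each integral map $r_q$ in \eqref{eq:frame}
is onto. Its cokernel is finite, because it is onto over $\RR$. Suppose
that $r_q(c)=\ell f$ for a prime $\ell$. By \eqref{eq:frame} over
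$\FF_\ell$, the reduction of $c$ is a combination of the $c_i$ with
coefficients in $H(B;\FF_\ell)$. Lift these to homogeneous classes
$\beta_i\in H(B;\ZZ)$. Then $c-\sum\beta_ic_i=\ell c'$, and $c'$ is a class
because $\ell$ divides no weight. As $\Hb(\Gamma_q;\ZZ)$ has no torsion,
$r_q(c')=f$. The cokernel is therefore torsion free, and so it is zero.
\end{proof}

\section{Cohomology of GKM Fiber Bundles}\label{sec:bundles}

\subsection{The Holonomy Action}\label{ssec:action}

Let $\pi$ be a GKM fibration, and fix a vertex $o$ of $B$. For an edge
$e=(p,q)$, Lemma~\ref{lem:local}(a) gives inclusions
$$H(\Gamma_p)/\alpha_eH(\Gamma_p)\subset\Maps(V_p,S/\alpha_e),\qquad
H(\Gamma_q)/\alpha_eH(\Gamma_q)\subset\Maps(V_q,S/\alpha_e).$$

\begin{definition}
The fibration \emph{admits transport} if, for every $e$, the bijection
$\Phi_e$ induces an isomorphism $h_e$ between these two subalgebras.
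Reducing modulo $S_+$ then gives isomorphisms of graded algebras
$\bar h_e\colon\Hb(\Gamma_p)\to\Hb(\Gamma_q)$. Their compositions along
loops at $o$ form the \emph{holonomy action} on $\Hb(\Gamma_o)$.
\end{definition}

If $\pi$ admits transport, classes $c_p\in H(\Gamma_p)$ fit together into a
class on $\Gamma$ exactly when $h_e(c_p)=c_q$ modulo $\alpha_e$ for all
$e=(p,q)$. In particular, the image of $H(\Gamma)$ in $\Hb(\Gamma_o)$ is
fixed by the holonomy action. If $\pi$ has the Leray--Hirsch property, then
$H(\Gamma)$ maps onto every $H(\Gamma_p)$, so $\pi$ admits transport and
the holonomy action is trivial.

Now let $\pi$ be a GKM fiber bundle, and put $F=\Gamma_o$ and
$R=\Sym(\fv_o^*)$. Let $H_F\subset H(F)$ be the $R$-algebra of classes with
values in $R$. An isomorphism
$\rho=(\varphi_\rho,\psi_\rho)\colon F\to\Gamma_p$ sends $f\in H_F$ to the
class $\rho_*f=\psi_\rho\circ f\circ\varphi_\rho^{-1}$. Since $H_F$ is the
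kernel of a map $R^{V_F}\to\bigoplus_eR/\alpha_e$ and $S$ is free over
$\psi_\rho(R)$, this gives an isomorphism
\begin{equation}\label{eq:basechange}
S\otimes_{R,\psi_\rho}H_F\simeq H(\Gamma_p).
\end{equation}
In particular $\Hb(F)=H_F/R_+H_F$.

For a path $\gamma$ in $B$, let $\Upsilon_\gamma$ be the composition of the
$\Upsilon_e$ along $\gamma$. The loops at $o$ give the \emph{holonomy
group} $K$ of automorphisms of $F$. It is finite, because it acts
faithfully on the vertices. By \eqref{eq:psi}, the classes $\rho_*f$ and
$(\Upsilon_e\rho)_*f$ correspond under $\Phi_e$ modulo $\alpha_e$. Together
with \eqref{eq:basechange}, this shows that a GKM fiber bundle admits
transport, and that its holonomy action is the action of $K$ on $\Hb(F)$
induced by $f\mapsto\kappa_*f$, $\kappa\in K$.

\subsection{The Cohomology Ring}

Let $\Bt$ be the graph whose vertices are the isomorphisms
$\rho=\Upsilon_\gamma\colon F\to\Gamma_p$, where $\gamma$ is a path from
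$o$ to some vertex $p$. For each $e\in E_p$, join $\rho$ to
$\Upsilon_e\rho$ by an edge of weight $\alpha_e$. Then $\Bt$ is a covering
of $B$, and hence a GKM graph. The group $K$ acts simply transitively on
the fibers of this covering by $\rho\mapsto\rho\kappa$. It acts on $H(\Bt)$
by $(\kappa g)(\rho)=g(\rho\kappa)$, and $H(\Bt)^K=H(B)$. By
\eqref{eq:psi}, the formula
$$\chi(x)(\rho)=\psi_\rho(x)$$
defines a ring homomorphism $\chi\colon R\to H(\Bt)$. It is
$K$-equivariant, so $K$ acts diagonally on $H(\Bt)\otimes_RH_F$.

Let $\Gt$ be the graph with vertices $(\rho,v)\in V_{\Bt}\times V_F$ and
with the following edges. For each edge $(v,w)$ of $F$, an edge of weight
$\psi_\rho(\alpha(v,w))$ goes from $(\rho,v)$ to $(\rho,w)$. For each $e$
as above, an edge of weight $\alpha_e$ goes from $(\rho,v)$ to
$(\Upsilon_e\rho,v)$. The map $(\rho,v)\mapsto\varphi_\rho(v)$ is a
covering $\Gt\to\Gamma$ that preserves weights. Its fibers are the orbits
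of the action $(\rho,v)\kappa=(\rho\kappa,\varphi_\kappa^{-1}(v))$, and
therefore $H(\Gt)^K=H(\Gamma)$. The ring homomorphism
$$\widetilde\Theta\colon H(\Bt)\otimes_RH_F\to H(\Gt),\qquad
\widetilde\Theta(g\otimes f)(\rho,v)=g(\rho)\,\psi_\rho(f(v)),$$
is $K$-equivariant. Passing to invariants, we obtain a homomorphism of
graded $H(B)$-algebras
$$\Theta\colon\bigl(H(\Bt)\otimes_RH_F\bigr)^K\longrightarrow H(\Gamma).$$

\begin{theorem}\label{thm:ring}
Let $\pi\colon\Gamma\to B$ be any GKM fiber bundle.
\begin{enumerate}
\item The map $\Theta$ identifies $H(\Gamma)$ with the double dual, over
$S$, of $\bigl(H(\Bt)\otimes_RH_F\bigr)^K$.
\item If $H(F)$ is free over $S$, then $\Theta$ is an isomorphism, and as
graded $H(B)$-modules
$$H(\Gamma)\simeq\bigl(H(\Bt)\otimes_\RR\Hb(F)\bigr)^K .$$
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $\widetilde\Theta$ becomes an isomorphism after
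localizing at any prime element $\varpi$ of $S$. Partition the vertices of
$\Bt$ into blocks $C$: the pairs joined by a $\varpi$-edge, and the
remaining single vertices. Accordingly
$$H(\Bt)_{(\varpi)}=\prod_CO_C,\qquad H(\Gt)_{(\varpi)}=\prod_CM_C,$$
where $O_C$ and $M_C$ consist of the $S_{(\varpi)}$-valued maps on $C$ and
on $C\times V_F$ that satisfy the congruences along $\varpi$-edges. We have
to show that each map $O_C\otimes_RH_F\to M_C$ is bijective.

If $C=\{\rho\}$, this map is the localization of \eqref{eq:basechange}.
Suppose that $C$ is a pair. By (C), no vertical edge over $C$ is a
$\varpi$-edge, so $M_C=O_C^{V_F}$. For the same reason both values of
$\chi(\Delta_F)$ on $C$ are units of $S_{(\varpi)}$, so $\chi(\Delta_F)$ is
a unit of $O_C$. Since $H_F[\Delta_F^{-1}]=R[\Delta_F^{-1}]^{V_F}$, we get
$O_C\otimes_RH_F=O_C^{V_F}$, as required.

Taking invariants of the finite group $K$ commutes with localization. Hence
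$\Theta$ is a map of finitely generated $S$-modules that is an isomorphism
at every prime of height one. Such a map induces an isomorphism of double
duals, and $H(\Gamma)$ is reflexive. This proves (1).

For (2), average over $K$ to obtain a graded, $K$-equivariant linear
section of $H_F\to\Hb(F)$. The resulting map $R\otimes_\RR\Hb(F)\to H_F$ is
onto by Nakayama's lemma, and injective because $H(F)$ is free. Thus
$H(\Bt)\otimes_RH_F\simeq H(\Bt)\otimes_\RR\Hb(F)$, equivariantly. This
module is reflexive, and so is its direct summand of invariants. Now (2)
follows from (1).
\end{proof}

\subsection{Invariant Classes}

For $f\in H_F^K$, the class $\Theta(1\otimes f)$ restricts to $f$ on $F$.
These are the invariant classes of \cite[Section 3.3]{GSZ1}. The averaging
in the next proof is that of \cite[Section 5]{GSZ2}.

\begin{theorem}\label{thm:hol}
For every GKM fiber bundle, the image of $H(\Gamma)\to\Hb(F)$ is
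$\Hb(F)^K$. The bundle has the Leray--Hirsch property if and only if $H(F)$
is free and $K$ acts trivially on $\Hb(F)$. In that case, and in particular
whenever $\Gamma$ has a system of Thom classes, there is an isomorphism of
$H(B)$-algebras
$$H(\Gamma)\simeq H(B)\otimes_{R^K}H_F^K .$$
\end{theorem}

\begin{proof}
The image is contained in $\Hb(F)^K$ by Section~\ref{ssec:action}. By
averaging, every element of $\Hb(F)^K$ lifts to some $f\in H_F^K$, and $f$
extends to the class $\Theta(1\otimes f)$. This proves the first assertion.
By Nakayama's lemma, $H(\Gamma)\to H(F)$ is then onto exactly when $K$ acts
trivially on $\Hb(F)$, and Theorem~\ref{thm:one} gives the second.

If these conditions hold, then $H_F$ has an $R$-basis of invariant classes
$f_1,\dots,f_m$. They form a basis of $H_F^K$ over $R^K$, and the elements
$1\otimes f_i$ form a basis of $(H(\Bt)\otimes_RH_F)^K$ over $H(B)$. The
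last assertion now follows from Theorem~\ref{thm:ring}, with $R^K$ mapped
to $H(B)$ by $\chi$.
\end{proof}

\subsection{Examples}

\begin{example}[Flag fibers]
Let $F$ be the graph of a complete flag manifold with Weyl group $W$. Its
edges are $w\to ws_\beta$, with weight $w\beta$, for $w\in W$ and $\beta$ a
positive root. By Borel's theorem the classes $c_x(w)=wx$, $x\in R$,
identify $\Hb(F)$ with $R/(R_+^W)$, and $H(F)$ is free.

An automorphism of $F$ is determined by $\psi$ and the image of one vertex,
and if it fixes the identity of $W$ then $\psi$ permutes the positive
roots. So every automorphism has the form
$\varphi(w)=u\sigma w\sigma^{-1}$, $\psi=u\sigma$, with $u\in W$ and
$\sigma$ a diagram automorphism (compare \cite{GKWZ}). It sends $c_x$ to
$c_{\sigma x}$, and so it acts trivially on $\Hb(F)$ exactly when
$\sigma=1$. Hence a bundle with fiber $F$, over any base, has the
Leray--Hirsch property if and only if $K\subset W$. The case in which the
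base is a polygon is treated in \cite{GKWZ}.
\end{example}

\begin{example}[The twisted square]\label{ex:square}
In the example of Section~\ref{ssec:example}, $K=\ZZ/2$ exchanges the two
generators of $\Hb(F)=\RR[u_1,u_2]/(u_1^2,u_2^2)$. The invariant and
anti-invariant parts have Poincar\'e polynomials $1+t+t^2$ and $t$. The
graph $\Bt$ is an octagon. For an $N$-gon whose weights are alternately
$\pm a$ and $\pm b$, the $N$ congruences are independent conditions in each
degree $k\geqslant1$, so $\dim H^k=Nk$. The anti-invariant part of $H(\Bt)$
therefore has dimension $4k$ in degree $k$, and Hilbert series
$4t/(1-t)^2$. By Theorem~\ref{thm:ring},
$$P_\Gamma=(1+t)^2(1+t+t^2)+4t\cdot t=1+3t+8t^2+3t^3+t^4 .$$
\end{example}

\begin{remark}
This example shows that Theorem~\ref{thm:ham} does not extend to all GKM
manifolds. Let $\Lambda=\ZZ a+\ZZ b$, and let $X$ be the quasitoric
manifold over a regular octagon whose graph is $\Bt$. Rotation of the
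octagon by a half turn, followed by an element of order two of $T$, is a
free, orientation preserving involution $\iota$ of $X$ that commutes with
$T$. The $\beta_i$ form an integral class on $\Bt$, so they are the weights
of an equivariant line bundle $\mathcal L$ on $X$. The involution lifts to
$\mathbb P(\mathcal L\oplus\CC)\times_X
\mathbb P(\iota^*\mathcal L\oplus\CC)$, exchanging the factors. The
quotient is a compact orientable $T$-manifold with no odd real cohomology,
and its graph is $\Gamma$, up to the signs of the weights.
\end{remark}

\begin{example}[Failure over the integers]\label{ex:integer}
Let $\Lambda=\ZZ x+\ZZ y$, and let $B$ be the square of
Section~\ref{ssec:example} with $a=x+y$ and $b=x-y$. Let $\Gamma$ have
vertices $v_i$, $i\in\ZZ/8$, horizontal edges $(v_i,v_{i+1})$ over
$(p_i,p_{i+1})$, and vertical edges $(v_i,v_{i+4})$ of weight $\beta_i$,
where now
$$\beta_0=x,\qquad\beta_1=-y,\qquad\beta_2=\beta_3=-x,\qquad
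\beta_{i+4}=-\beta_i .$$
This is a GKM fiber bundle with primitive weights. The integral cohomology
of the fiber over $p_i$ has the basis $1$, $\beta_i\delta_{v_i}$. Transport
around $B$ takes $\beta_0\delta_{v_0}$ to
$\beta_4\delta_{v_4}=\beta_0\delta_{v_0}-\beta_0$, so the holonomy action
on $\Hb(F;\ZZ)$ is trivial.

Suppose that $\beta_0\delta_{v_0}$ extends to an integral class $c$ of
degree one. Each difference $c(v_i)-c(v_{i+4})$ is a multiple of $\beta_i$,
and the horizontal congruences show inductively that it equals $\beta_i$.
Write $c(v_{i+1})-c(v_i)$ as $n_ia$ for $i$ even and as $n_ib$ for $i$ odd,
with $n_i\in\ZZ$. Summing over $i$ gives $n_0+n_2+n_4+n_6=0$. But
$\beta_1-\beta_0=-a$ and $\beta_3=\beta_2$ give $n_0-n_4=-1$ and $n_2=n_6$,
so this sum is odd. The Leray--Hirsch property thus holds over $\RR$ and
fails over $\ZZ$. Theorem~\ref{thm:integer} does not apply, because
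$a\equiv b\pmod2$.
\end{example}

\section{Holonomy of GKM Fibrations}\label{sec:hol}

\subsection{Derivations of Negative Degree}

A fibration that is not a fiber bundle provides no group action on
$H(\Gamma_o)$ to average over. The ring structure can take its place.

\begin{theorem}\label{thm:der}
Let $\pi$ be a GKM fibration whose fibers have free cohomology, and suppose
that $A=\Hb(\Gamma_o)$ has no nonzero derivation of negative degree. Then
$\pi$ has the Leray--Hirsch property if and only if it admits transport and
the holonomy action on $A$ is trivial.
\end{theorem}

\begin{proof}
Necessity was shown in Section~\ref{ssec:action}. For sufficiency, use the
maps $\bar h_e$ to identify every $\Hb(\Gamma_p)$ with $A$. Lift these
identifications to isomorphisms of graded $S$-modules
$\theta_p\colon S\otimes A\to H(\Gamma_p)$. The product of $H(\Gamma_p)$
becomes a product
$$\mu_p=\mu+\mu_p^1+\mu_p^2+\cdots,\qquad
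\mu_p^j\in S^j\otimes\Hom^{-j}(A\otimes A,A),$$
where $\mu$ is the product of $A$ and the superscript $-j$ denotes linear
maps that lower degree by $j$. For $e=(p,q)$ we have, modulo $\alpha_e$,
$$g_e:=\theta_q^{-1}h_e\theta_p=1+z_e^1+z_e^2+\cdots,\qquad
z_e^j\in(S/\alpha_e)^j\otimes\End^{-j}(A).$$

Let $k\geqslant1$, and suppose that $z_e^j=0$ for all $e$ and all $j<k$.
Since $h_e$ is multiplicative, $g_e\mu_p=\mu_q(g_e\otimes g_e)$. The terms
with coefficients in $(S/\alpha_e)^k$ give
$$d z_e^k\equiv\mu_p^k-\mu_q^k\pmod{\alpha_e},\qquad\text{where }\
(dz)(f,f')=z(f)f'+fz(f')-z(ff').$$
The kernel of $d\colon\End^{-k}(A)\to\Hom^{-k}(A\otimes A,A)$ consists of
derivations, and so it is zero. Choose a linear left inverse $d'$ of $d$,
and put $y_p=(1\otimes d')(\mu_p^k)\in S^k\otimes\End^{-k}(A)$. Then
$z_e^k\equiv y_p-y_q\pmod{\alpha_e}$. Replacing each $\theta_p$ by
$\theta_p(1-y_p)$ replaces $g_e$ by $(1-y_q)^{-1}g_e(1-y_p)$, for which
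$z_e^j=0$ for all $j\leqslant k$.

As $A$ is finite dimensional, we reach $g_e=1$ for all $e$ after finitely
many steps. Then for each $f\in A$ the classes $\theta_p(1\otimes f)$ fit
together into a class on $\Gamma$. Letting $f$ run through a homogeneous
basis of $A$, we obtain condition (4) of Theorem~\ref{thm:one}.
\end{proof}

The hypothesis on derivations holds, for example, if $A$ is the cohomology
ring of a compact K\"ahler manifold \cite{Bl}, or of a quotient of a
compact connected Lie group by a connected subgroup of maximal rank
\cite{ST}.

\subsection{A Fibration with Trivial Holonomy}

We now show that this hypothesis cannot be omitted.

\begin{theorem}\label{thm:counter}
There is a GKM fibration over the complete graph $K_4$ whose fibers are
connected, mutually isomorphic and have free cohomology, which admits
transport and has trivial holonomy action, but which does not have the
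Leray--Hirsch property.
\end{theorem}

\begin{proof}
\emph{Step 1: The fibration.} Choose $x_1,\dots,x_4,y_1,\dots,y_4$ in
$\ft^*=\RR^2$ so that the twelve vectors $x_i-x_j$, $y_i-y_j$ with $i<j$
are pairwise independent. Let $B$ and $Y$ be the complete graphs on
$\{1,2,3,4\}$ with weights $x_p-x_q$ and $y_i-y_j$, and put
$\lambda=y_1-y_2$. Define two connected threefold coverings $F_+$ and $F_-$
of $Y$ on the vertex set $\{1,2,3,4\}\times\ZZ/3$. In both, $(i,r)$ is
joined to $(j,r)$ for $i\neq j$, $\{i,j\}\ne\{1,2\}$. In addition, $(1,r)$
is joined to $(2,r\pm1)$ in $F_\pm$. The map $r\mapsto-r$ is an isomorphism
between them.

Place $F_-$ over the vertex $1$ of $B$ and $F_+$ over the other three, and
join $(p,v)$ to $(q,v)$ by an edge of weight $x_p-x_q$ for all $v$ and
$p\neq q$. The resulting graph $\Gamma$ is a covering of $B\times Y$. With
the connection lifted from the product, $\Gamma\to B$ is a GKM fibration.

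\emph{Step 2: Bases on the fibers.} Let $1_r$ be the indicator function of
$\{1,2,3,4\}\times\{r\}$, and let $\sigma_r$ be equal to $y_i-y_1$ at
$(i,r)$ and zero elsewhere. Put $\omega=(y_1-y_3)(y_1-y_4)$ and
\begin{gather*}
u_{i,r}=(y_i-y_3)(y_i-y_4)\,\delta_{(i,r)}\quad(i=1,2),\\
s_r=u_{1,r}+u_{2,r}-\omega1_r,\qquad f_r^\pm=u_{1,r}+u_{2,r\pm1}.
\end{gather*}
All these maps satisfy the congruences along the edges that do not lie over
$\{1,2\}$. Since $y_1\equiv y_2\pmod\lambda$, the maps $1$, $\sigma_r$,
$\lambda1_r$, $s_r$, $\lambda u_{1,0}$ are classes on both graphs; call
them the common classes. Likewise $f_r^\pm$ is a class on $F_\pm$. For
$\epsilon=\pm1$ consider the twelve classes
$$1;\qquad\sigma_0,\ \sigma_1,\ \sigma_2,\ \lambda1_1,\ \lambda1_2;\qquad
s_1,\ s_2,\ f_0^\epsilon,\ f_1^\epsilon,\ f_2^\epsilon;\qquad
\lambda u_{1,0}.$$
Their span over the field of fractions contains all $1_r$, all $\sigma_r$,
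and $u_{1,0}$. Using $f_0^\epsilon$, $s_\epsilon$, $f_\epsilon^\epsilon$,
$s_{2\epsilon}$, $f_{2\epsilon}^\epsilon$ in turn, we find that it contains
every $u_{i,r}$, and hence every map. The degrees add up to $18$, the
number of edges of $F_\epsilon$. By Lemma~\ref{lem:det}, these classes form
a basis of $H(F_\epsilon)$.

\emph{Step 3: Transport.} Along the edges of $B$ that avoid the vertex $1$,
the map $h_e$ exists and is the identity. Let $e=(p,1)$. We have
$$f_{r-1}^++f_r^-=s_{r-1}+s_r+\omega(1_{r-1}+1_r).$$
Since $S/\alpha_e=\RR[\lambda]$, the last term is congruent modulo
$\alpha_e$ to a real multiple of $\lambda\cdot(\lambda1_{r-1}+\lambda1_r)$.
It follows that $H(F_+)$ and $H(F_-)$ have the same image modulo
$\alpha_e$, so $\pi$ admits transport. Moreover $\bar h_e$ sends each
common class to itself, and $f_{r-1}^+$ to $s_{r-1}+s_r-f_r^-$. This
isomorphism is the same for $p=2,3,4$, so the holonomy action is trivial.

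\emph{Step 4: A class that does not extend.} Let $c\in H^2(\Gamma)$, and
define a class $g\in H^2(B)$ by
$$g(p)=c\bigl(p,(1,0)\bigr)-c\bigl(p,(2,1)\bigr).$$
By Lemma~\ref{lem:det} and the Vandermonde determinant, the classes
$p\mapsto x_p^j$, $0\leqslant j\leqslant3$, form a basis of $H(B)$. Hence
$g(p)=g_0+g_1x_p+g_2x_p^2$ with $g_j\in S$. The vertices $(1,0)$ and
$(2,1)$ are joined in $F_+$ by an edge of weight $\lambda$, so $\lambda$
divides $g(p)$ for $p=2,3,4$. The polynomial $g_0+g_1X+g_2X^2$ thus has
three distinct roots in the domain $S/\lambda$, and so it is zero there.
Therefore $\lambda$ divides $g(1)$.

If $c$ restricted to $f_0^-$ on the fiber over $1$, we would have
$g(1)=\omega$, which is not divisible by $\lambda$. So
$H(\Gamma)\to H(\Gamma_1)$ is not onto, and by Theorem~\ref{thm:one} the
Leray--Hirsch property fails.
\end{proof}

\begin{remark}
The product $B\times F_+$ has the same base as this fibration, isomorphic
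fibers, and trivial holonomy action. By condition (5) of
Theorem~\ref{thm:one}, its Poincar\'e polynomial differs from $P_\Gamma$.
For general GKM fibrations, these data therefore do not determine even the
Betti numbers of the total graph.
\end{remark}

\end{document}
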